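# Bounded Stable Components for Endomorphisms of Projective Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $k,d\ge 2$, we show that the moduli space of degree $d$ endomorphisms of $\mathbb P^k$ has infinitely many hyperbolic components with compact closure. The stable components containing them also have compact closure. In degree two, asymptotically all products of polynomials with a periodic critical point lie in such components.

**Contents.** 1. Introduction. 2. Continuation of Julia Sets. 3. Infinitesimal Rigidity. 4. Nearby Orbits. 5. Boundedness. 6. Limit Shapes.

## 1. Introduction

An endomorphism $F$ of $\mathbb P^k=\mathbb P^k(\mathbb C)$ of degree $d\ge2$ has a unique measure of maximal entropy, whose support $J(F)$ we call the *Julia set*. The map is *hyperbolic* if it is uniformly expanding on $J(F)$. It is *stable* if the repelling cycles in the Julia set move holomorphically over a neighborhood of $F$; by Berteloot, Bianchi and Dupont [BBD], this holds exactly when the sum of the Lyapunov exponents is pluriharmonic near $F$. Both conditions define open subsets of the moduli space of conjugacy classes, and each hyperbolic component lies in a stable component. A component is *bounded* if its closure is compact.

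For $k=1$, Makienko [Ma] gave a general criterion for unboundedness. The first bounded components were found by Epstein [E]: those of quadratic maps with two attracting cycles of period greater than one. Nie and Pilgrim [NP] extended this to bicritical maps, and Dudko and Luo [DL] treated Sierpiński carpet components of disjoint type. These proofs use tools particular to one variable, such as the Fatou–Shishikura inequality and extremal length.

For $k\ge2$ the critical set is a hypersurface, and parameter space looks quite different. The bifurcation locus has interior [Du], which for $k=2$ accumulates on every product of polynomials with a bifurcating factor [T]. Postcritically finite maps are not Zariski dense [GTV]. The work closest to ours is that of Astorg and Bianchi [AB] on quadratic skew products of $\mathbb C^2$ over a fixed base. They classify a family of unbounded components and show that the connectedness locus is bounded. However, their parameter space has dimension three, while moduli space has dimension nine. As far as we know, no hyperbolic or stable component of a full moduli space with $k\ge 2$ has been shown to be bounded.

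Here we prove that there are infinitely many bounded components for every $k,d\ge2$ (Theorem 2). They contain product maps
$$(z_1,\dots,z_k)\mapsto(p_1(z_1),\dots,p_k(z_k)).$$
Near a product of sufficiently expanding polynomials, every hyperbolic product with connected Julia set has a small stable component (Theorem 1). For $d=2$ this accounts for a proportion tending to one of all products with periodic critical points, as the periods grow (Theorem 3).

Section 2 shows that a hyperbolic Julia set can be continued along any path of stable maps without meeting the critical set. The winding number of the Jacobian along a loop in the Julia set is therefore constant along the path.

In Section 3 we attach to each infinitesimal deformation $u$ of a product, and each finite critical hyperplane, a function $\tau(u;w)$ of the position $w$ in that hyperplane. We show that these functions all vanish only when $u$ is tangent to the conjugacy class. Thus $k(d-1)$ critical hyperplanes detect every direction in moduli space.

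In Section 4 we magnify by $r^{-1/2}$ near a critical hyperplane, for a perturbation of size $r$. A small loop around the hyperplane must then approach the solutions of an equation $bZ^2+\tau=0$. If $\tau\ne0$ its winding number is zero. This contradiction gives the main theorems in Section 5.

Section 6 determines the size and shape of a sequence of bounded components. After rescaling, they converge to a domain defined by arbitrary compositions of quadratic polynomials.

## 2. Continuation of Julia Sets

Fix $k,d\ge2$, and let $\mathrm{End}$ be the space of degree $d$ endomorphisms of $\mathbb P^k$. The moduli space $\mathcal M=\mathrm{End}/\mathrm{PGL}_{k+1}\mathbb C$ is a geometric quotient [Le], hence a Hausdorff space whose points are the conjugacy classes. As the group is connected, the components of an invariant open subset of $\mathrm{End}$ correspond to those of its image in $\mathcal M$.

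We use the following standard facts; see [DS, J, BBD].

- The set $J(F)$ is completely invariant, and the periodic points it contains are dense in it. It is the support of $\lim d^{-kn}(F^n)^*\nu$ for any smooth probability measure $\nu$.
- If $F_0$ is hyperbolic then so is every nearby $F$. There are conjugacies $J(F_0)\to J(F)$, equal to the identity at $F_0$, which are jointly continuous and holomorphic in $F$.

A map is stable if it has a neighborhood on which, for each $n$, the repelling points of period $n$ in $J(F)$ are given by finitely many holomorphic functions of $F$. In particular, hyperbolic maps are stable.

By a *product* we mean a map $f=(p_1,\dots,p_k)$ as above, with each $p_i$ monic and centered of degree $d$. Then $J(f)=\prod J(p_i)$, and $f$ is hyperbolic exactly when every $p_i$ is. Choose $\rho$ with $|p_i(z)|>2|z|$ for $|z|\ge\rho$, and let $\Delta$ be the open polydisc of radius $\rho$. Every $F$ near $f$ satisfies
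$$F^{-1}(\overline\Delta)\subset\Delta, \tag{1}$$
so $J(F)\subset\Delta$. The Jacobian determinant $\operatorname{Jac}F$ is holomorphic near $\overline\Delta$.

The next lemma is a form of the $\lambda$-lemma [MSS]; compare the branched motions of [BeD, BBD].

**Lemma 1.** *Let $F_t$, $0\le t\le1$, be a path of stable maps near $f$, with $F_0$ hyperbolic. Then there are maps $h_t:J(F_0)\to\overline\Delta$, jointly continuous in $(t,x)$, such that*
$$h_0=\mathrm{id},\qquad h_t\circ F_0=F_t\circ h_t,\qquad \operatorname{Jac}F_t(h_t(x))\ne0 .$$

**Proof.** Cover successive pieces of the path by balls $B_1,\dots,B_m$ in $\mathrm{End}$ on which (1) holds and the repelling cycles in the Julia set move holomorphically. Every periodic $x\in J(F_0)$ is repelling. It therefore continues to holomorphic maps $\phi_{l,x}:B_l\to\Delta$, with consecutive maps agreeing on the overlap through which the path passes.

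Let $x_j\to x$ in $J(F_0)$, with $x_j$ periodic. On a fixed neighborhood of $F_0$ the maps $\phi_{1,x_j}$ are given by the conjugacies above, so they converge there. By Vitali's Theorem they converge locally uniformly on $B_1$. Inductively, $\phi_{l,x_j}$ converges on $B_l$ to a map $\phi_{l,x}$ depending only on $x$. The same argument for arbitrary $x_j\to x$ shows that $\phi_{l,x}$ is continuous in $x$. Set $h_t(x)=\phi_{l,x}(F_t)$ on the $l$-th piece. The functional equation extends from the periodic points by continuity.

For periodic $x$, the function $F\mapsto\operatorname{Jac}F(\phi_{l,x}(F))$ has no zeros, since a repelling cycle contains no critical point. By Hurwitz's Theorem, for arbitrary $x$ it either has no zeros or vanishes identically. It is nonzero at $F_0$ when $l=1$, so by induction the first alternative holds for every $l$. $\square$

Consequently, for any loop $\gamma$ in $J(F_0)$, the winding number about $0$ of $\operatorname{Jac}F_t\circ h_t\circ\gamma$ is independent of $t$.

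## 3. Infinitesimal Rigidity

For a critical point $c\in\mathbb C$ of a polynomial $p$, write
$$c_j=p^j(c),\qquad D_j=p'(c_1)\cdots p'(c_j),\qquad D_0=1 .$$
We call a monic centered polynomial of degree $d$ *admissible* if:

- every critical point is simple, has bounded orbit, and the limit $\chi_c=\lim\frac1j\log|D_j|$ exists and is positive;
- the points $c_j$, for all critical points $c$ and all $j\ge0$, include at least $2d$ distinct points.

In particular, no critical point lies in the forward orbit of a critical value. We shall need Levin's transversality theorem [L2, §2] in the following form.

**Transversality.** *Let $p$ be monic and centered of degree $d$. Suppose that every critical point is simple, has bounded orbit, and satisfies $\sum|D_j|^{-1}<\infty$. Then*
$$A\mapsto\Big(\sum_{j\ge0}A(c_j)/D_j\Big)_c$$
*is an isomorphism from the polynomials of degree at most $d-2$ onto $\mathbb C^{d-1}$.*

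From now on, $f$ is a product of admissible polynomials. Let $\mathcal V$ be the vector space of tuples $u=(A_1,\dots,A_k,B)$ of polynomials of degree at most $d$ on $\mathbb C^k$ with $B(0)=0$, and fix a norm $|u|$. The formula
$$f_u=\Big(\frac{p_1+A_1}{1+B},\dots,\frac{p_k+A_k}{1+B}\Big)$$
gives coordinates on $\mathrm{End}$ near $f$. On bounded sets,
$$f_u=f+\dot u+O(|u|^2),\qquad \dot u_i=A_i-p_iB .$$
The products correspond to the subspace $\mathcal P$ where $B=0$ and each $A_i$ is a polynomial in $z_i$ of degree at most $d-2$.

The tangent space $\mathcal O$ to the conjugacy class of $f$ consists of those $u$ with $\dot u=X\circ f-Df\cdot X$ for a holomorphic vector field $X$ on $\mathbb P^k$. For affine $X$ this gives
$$B=0,\qquad A_i=X_i\circ f-p_i'X_i, \tag{2}$$
while $X=z_l\sum_i z_i\,\partial/\partial z_i$ gives
$$B=d\,z_l-p_l(z_l)+p_l(0). \tag{3}$$

When an index $i$ is singled out, we write $f(z,w)=(p(z),q(w))$. Here $z=z_i$, $p=p_i$, and $q$ is the product of the other factors. For a critical point $c$ of $p$ and $w\in J(q)$, set
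$$\tau_{i,c}(u;w)=\sum_{j\ge0}\frac{\dot u_i(c_j,q^j(w))}{D_j}.$$
This is linear in $u$ and continuous in $w$.

**Proposition 1.** *All the functions $\tau_{i,c}(u;\cdot)$ vanish identically if and only if $u\in\mathcal O$.*

**Proof.** If $u\in\mathcal O$, the series telescopes to zero because $p'(c)=0$.

Suppose conversely that all the functions vanish. We are free to subtract elements of $\mathcal O$. By (3) we may assume that $B$ contains no monomial $z_l^d$. By (2) with $X=z_l\,\partial/\partial z_i$, we may further assume that $A_i$ contains no monomial $z_l^d$ with $l\ne i$.

Fix $i$. Then $\dot u_i(z,w)$ has degree less than $d$ in each coordinate of $w$. For $x$ in the forward orbit of a critical value of $p$ and $w\in J(q)$, put
$$\xi(x,w)=-\sum_{j\ge0}\frac{\dot u_i(p^j(x),q^j(w))}{(p^{j+1})'(x)} .$$
Then
$$\dot u_i(x,w)=\xi(p(x),q(w))-p'(x)\,\xi(x,w). \tag{4}$$
The vanishing of $\tau_{i,c}$ says that (4) also holds for $x=c$, with the last term omitted.

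Suppose that $x$ is critical or that $\xi(x,\cdot)$ is constant. By (4), $\dot u_i(x,\cdot)$ is constant on each fiber of $q$ in $J(q)$. The fiber over a regular value is a product of $k-1$ sets of $d$ points. A polynomial of degree less than $d$ in each variable which is constant on such a grid is constant. Thus $\dot u_i(x,\cdot)$ is constant, and by (4) so is $\xi(p(x),\cdot)$. By induction, $\dot u_i(c_j,\cdot)$ is constant for all $c$ and $j$.

The coefficient in $\dot u_i$ of a nonconstant monomial in $w$ has the form $a(z)-p(z)b(z)$. Here $a$ and $b$ are its coefficients in $A_i$ and $B$, and both have degree less than $d$. This expression has degree less than $2d$ and vanishes at $2d$ points, so it is zero. Comparing degrees gives $a=b=0$. Hence $A_i$ and $B$ depend only on $z_i$. As this holds for each $i$ and $k\ge2$, we get $B=0$.

Finally, (2) with $X=z_i\,\partial/\partial z_i$ and $X=\partial/\partial z_i$ removes the terms of degree $d$ and $d-1$ from $A_i$. Now $u\in\mathcal P$, and transversality gives $u=0$. $\square$

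Transversality also shows that $\mathcal P\cap\mathcal O=0$. We fix a linear complement $\Sigma\supset\mathcal P$ of $\mathcal O$ in $\mathcal V$. The conjugation map $(g,u)\mapsto g\circ f_u\circ g^{-1}$ is then a submersion for small $u\in\Sigma$.

## 4. Nearby Orbits

An admissible polynomial $p$ satisfies the Collet–Eckmann condition. By [PRS] there are $\eta>0$ and $\theta<1$ such that every component of $p^{-L}(D(x,3\eta))$, for $x\in J(p)$, has diameter $O(\theta^L)$. Moreover, $p$ has no bounded Fatou component, so every point outside $J(p)$ escapes. We choose constants that work for all $k$ factors of $f$.

**Lemma 2.** *There are $C>0$ and $0<\alpha<1$ with the following property for small $r$. Let $y_0,y_1,\dots$ be paths in $\{|z|\le\rho\}$ with $|y_{j+1}(s)-p(y_j(s))|\le r$ for all $j$ and $s$. If every $y_j$ has diameter at most $\eta$, then every $y_j$ has diameter at most $Cr^\alpha$.*

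**Proof.** It suffices to treat $y_0$. Let $R\ge2$ be a Lipschitz constant for $p$ on $\{|z|\le\rho+1\}$, and let $L=\lfloor\log(1/r)/(2\log R)\rfloor$. By induction,
$$|p^j(y_0(s))-y_j(s)|\le R^jr\le\sqrt r\qquad(j\le L).$$
Points at distance at least $\eta$ from $J(p)$ escape uniformly. So for small $r$ all the paths stay within $\eta$ of $J(p)$, and $p^L\circ y_0$ lies in a disc $D(x,3\eta)$ with $x\in J(p)$. Hence $y_0$ has diameter $O(\theta^L)$. $\square$

We apply this twice.

**Lemma 3.** *As a monic centered polynomial $\tilde p$ tends to $p$, the diameters of its bounded Fatou components tend uniformly to zero.*

**Proof.** Let $r=\max_{|z|\le\rho}|\tilde p-p|$. Give each bounded Fatou component of $\tilde p$ its hyperbolic metric. Let $g(s)$ be the supremum of the Euclidean diameters of paths of hyperbolic length at most $s$ in these components. Then $g(2s)\le2g(s)$, and $g(s)=O(s)$ because the components lie in $\{|z|<\rho\}$.

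Iteration does not increase hyperbolic length. So if $g(s)\le\eta$, Lemma 2 gives $g(s)\le Cr^\alpha\le\eta/2$, and then $g(2s)\le\eta$. It follows that $g(s)\le Cr^\alpha$ for all $s$. $\square$

**Lemma 4.** *In Lemma 1, suppose that $F_t=f_{u(t)}$ with $|u(t)|\le r$ and $r$ small. Then $h_t(x)=x+O(r^\alpha)$, with a constant depending only on $f$.*

**Proof.** Let $g(t)$ be the largest diameter of a coordinate of a path $s\mapsto h_s(x)$, $0\le s\le t$, for $x\in J(F_0)$. This function is continuous and $g(0)=0$. The coordinates of the paths $h_s(F_0^j(x))$ satisfy the recurrence of Lemma 2 with error $O(r)$. So $g(t)\le\eta$ implies $g(t)=O(r^\alpha)$, and $g$ never reaches $\eta$. $\square$

Fix a constant $K$ with $K\chi_c>1$ for every critical point of every factor, and put $N(r)=\lceil K\log(1/r)\rceil$. Following a critical orbit for this long determines the rescaled starting point up to sign:

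**Proposition 2.** *Let $r_n\to0$ and $u_n/r_n\to u$. Fix $i$, a critical point $c$ of $p=p_i$, and $w\in J(q)$, and set $b=p''(c)/2$. Consider orbits $(z_j,w_j)$ of $f_{u_n}$ such that*
$$|(z_j,w_j)-f^j(c,w)|\le C'r_n^\alpha\qquad(0\le j\le N(r_n)+1),$$
*where $C'$ is fixed. Uniformly over these orbits,*
$$\frac{b\,(z_0-c)^2}{r_n}\to-\tau_{i,c}(u;w).$$

**Proof.** Write $r=r_n$, $N=N(r)$, $y_j=z_j-c_j$ and $e_j=\dot u_i(c_j,q^j(w))$. Uniformly for $1\le j\le N$,
$$y_1=(b+o(1))\,y_0^2+r(e_0+o(1)),\qquad y_{j+1}=a_jy_j+r(e_j+o(1)), \tag{5}$$
where $a_j=p'(c_j)+O(r^\alpha)$.

The existence of $\chi_c$ gives $\log|p'(c_j)|=o(j)$. Hence $|p'(c_j)|\ge r^{\alpha/2}$ for $1\le j\le N$ and large $n$, and
$$a_1\cdots a_j=D_j\big(1+O(Nr^{\alpha/2})\big)=D_j(1+o(1)).$$
Solving the recurrence in (5) yields
$$\frac{y_{N+1}}{a_1\cdots a_N}=y_1+r\sum_{j=1}^N\frac{e_j+o(1)}{a_1\cdots a_j}.$$
The left side is $O(r^{1+\alpha})$, since $|D_N|\ge1/r$. As $\sum|D_j|^{-1}$ converges, we obtain $y_1=-r\sum_{j\ge1}e_j/D_j+o(r)$. Now compare with the first equation in (5). $\square$

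For these orbits, $\operatorname{Jac}f_{u_n}(z_0,w_0)=p'(z_0)\operatorname{Jac}q(w_0)+O(r_n)$. Therefore, again uniformly,
$$\frac{\big(\operatorname{Jac}f_{u_n}(z_0,w_0)\big)^2}{r_n}\to-4b\,\big(\operatorname{Jac}q(w)\big)^2\,\tau_{i,c}(u;w). \tag{6}$$

## 5. Boundedness

Recall that if a hyperbolic polynomial has connected Julia set, then each critical point lies in a bounded Fatou component, and the boundary of that component is a Jordan curve. These curves provide our loops.

**Proposition 3.** *For every sufficiently small $r>0$ there is $\delta\in(0,r)$ with the following property. Let $u(t)$ be a path in $\Sigma$ along which $f_{u(t)}$ is stable. Suppose that $u(0)\in\mathcal P$, that $|u(0)|<\delta$, and that $f_{u(0)}$ is hyperbolic with connected Julia set. Then $|u(t)|<r$ for all $t$.*

**Proof.** Otherwise there are $r_n\to0$ such that, for each $n$, paths of this kind reach the sphere $|u|=r_n$ from arbitrarily small initial points. Stop each path when it first reaches the sphere.

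For each $n$, choose such a path with initial product $f_n$ very close to $f$. Given $(i,c)$, write $f_n=(p_n,q_n)$, and let $\gamma_n$ be the boundary of the Fatou component of $p_n$ containing the critical point near $c$. By Lemma 3 and lower semicontinuity of Julia sets, we can take $f_n$ so close to $f$ that the following holds for every $(i,c)$ and every $w\in J(q)$:

> There is $w_n\in J(q_n)$ such that the $f_n$-orbits of all points of $\gamma_n\times\{w_n\}$ stay within $r_n$ of the $f$-orbit of $(c,w)$ up to time $N(r_n)+1$.

Let $u_n$ be the endpoint of the $n$-th path. Passing to a subsequence, $u_n/r_n\to u\in\Sigma$ with $|u|=1$. By Proposition 1 there are $i$, $c$ and $w$ with $\tau_{i,c}(u;w)\ne0$. Since each $J(p_l)$ is perfect, we may also assume that $\operatorname{Jac}q(w)\neq0$.

The loop $\gamma_n\times\{w_n\}$ lies in $J(f_n)$. Along it, $\operatorname{Jac}f_n=p_n'(z)\operatorname{Jac}q_n(w_n)$ has positive winding number by the Argument Principle. By Lemma 1, so does $\operatorname{Jac}f_{u_n}$ along the continued loop $h_1(\gamma_n\times\{w_n\})$.

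On the other hand, Lemma 4 shows that Proposition 2 applies to the orbit of every point of the continued loop. By (6), $(\operatorname{Jac}f_{u_n})^2/r_n$ tends uniformly on these loops to a nonzero constant. So the winding number is zero for large $n$, a contradiction. $\square$

**Theorem 1.** *Let $f$ be a product of $k\ge2$ admissible polynomials of degree $d\ge2$, and let $\mathcal N$ be a neighborhood of $[f]$ in $\mathcal M$. For every hyperbolic product with connected Julia set sufficiently close to $f$, its stable component has compact closure contained in $\mathcal N$. The same therefore holds for its hyperbolic component.*

**Proof.** Take $r$ so small that Proposition 3 applies, the conjugation map is a submersion for $|u|\le r$, and this closed ball in $\Sigma$ maps into $\mathcal N$. Let $f_{u_0}$ be a product as in the statement, with $|u_0|<\delta$. Let $S$ be the component of $u_0$ in
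$$\{u\in\Sigma:\ |u|<r,\ f_u\text{ is stable}\}.$$
Its image $[S]$ in $\mathcal M$ is open and connected, with compact closure in $\mathcal N$. It remains to show that $[S]$ is closed in the stable locus.

Suppose that $u_j\in S$ and that $[f_{u_j}]$ tends to a stable class. We may assume that $u_j\to u$. As $\mathcal M$ is Hausdorff, that class is $[f_u]$, so $f_u$ is stable. For large $j$, the segment from $u_j$ to $u$ consists of stable parameters. Proposition 3 then gives $|u|<r$, and so $u\in S$. $\square$

To apply this in every degree, we need a supply of polynomials. Let $p$ be a *Misiurewicz* polynomial: every critical point is strictly preperiodic. Assume that the critical points are simple and that none lies in the orbit of a critical value. Choose $\ell$ and $s$ such that each $\beta_c=p^\ell(c)$ is a repelling fixed point of $p^s$, with multiplier $\lambda_c$.

The points $c$ and $\beta_c$ depend holomorphically on $\tilde p$ near $p$. The derivative of $\tilde p^\ell(c(\tilde p))-\beta_c(\tilde p)$ in the direction $A$ is $D_{\ell-1}\sum_jA(c_j)/D_j$. By transversality, these $d-1$ functions are local coordinates.

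Let $g_{c,\tilde p}$ be the inverse branch of $\tilde p^s$ fixing $\beta_c(\tilde p)$, on a small disc about $\beta_c$. Let $y_c(\tilde p)$ be any holomorphically varying point of this disc. Then $g_{c,\tilde p}^\nu(y_c(\tilde p))\to\beta_c(\tilde p)$ uniformly and exponentially fast. So when all $\nu_c$ are large, the system
$$\tilde p^\ell(c(\tilde p))=g_{c,\tilde p}^{\nu_c}(y_c(\tilde p))\qquad\text{for all }c \tag{7}$$
has a solution whose distance to $p$ is exponentially small in $\min\nu_c$.

**Lemma 5.** *There is an admissible Misiurewicz polynomial of each degree $d\ge2$. Every such polynomial is a limit of polynomials all of whose critical points are periodic.*

**Proof.** Apply (7) to the monic Chebyshev polynomial, taking each $y_c$ to be a repelling periodic point of period at least $2d$. Each critical value of the solution stays near $\{\pm2\}$ until it lands on the cycle of $y_c$. Its orbit avoids the critical points, so the solution is admissible.

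For the second assertion, take $y_c$ to be an iterated preimage of $c$ near $\beta_c$. It varies holomorphically because $c$ is not in the orbit of a critical value. Then (7) makes every critical point periodic. $\square$

**Theorem 2.** *For all $k,d\ge2$, the moduli space of degree $d$ endomorphisms of $\mathbb P^k$ has infinitely many bounded stable components containing hyperbolic maps, and hence infinitely many bounded hyperbolic components.*

**Proof.** By Lemma 5, some product $f$ of admissible polynomials is a limit of hyperbolic products with connected Julia set. By Theorem 1, their stable components are eventually bounded and shrink to $[f]$. These are nonempty open sets, so infinitely many of them are distinct. $\square$

In degree two, boundedness is the typical behavior. Let $\mathcal Z_n$ be the set of $a\in\mathbb C$ for which $0$ has exact period $n$ under $z^2+a$.

**Theorem 3.** *Let $k\ge2$. As $\min n_i\to\infty$, the proportion of $(a_1,\dots,a_k)\in\mathcal Z_{n_1}\times\dots\times\mathcal Z_{n_k}$ for which*
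$$(z_1^2+a_1,\dots,z_k^2+a_k)$$
*lies in a bounded stable component tends to one.*

**Proof.** Let $\omega$ be harmonic measure on the boundary of the Mandelbrot set. Graczyk and Świątek [GS] proved that for $\omega$-almost every $a$, the Lyapunov exponent of $z^2+a$ at its critical value exists and equals $\log2$. The orbit of $0$ has fewer than four points for only finitely many $a$. So almost every $z^2+a$ is admissible.

By Theorem 1, there is an open set $U\subset\mathbb C^k$ of full $\omega^{\otimes k}$-measure in which every hyperbolic product with connected Julia set has a bounded stable component. By Levin [L1], the uniform probability measures on $\mathcal Z_n$ converge weakly to $\omega$. Their products converge weakly to $\omega^{\otimes k}$, so the mass they give to $U$ tends to one. $\square$

There are exceptions. The endomorphism $[x:y:z]\mapsto[P(x,y):Q(x,y):z^2]$ is hyperbolic whenever the quadratic rational map $P/Q$ is. The hyperbolic component of $w^2+a$ among quadratic rational maps is unbounded [E], and the fixed point multipliers are unbounded on it [Mi]. Hence $(z^2,w^2+a)$ lies in an unbounded component for every $a\in\mathcal Z_n$. We do not determine exactly which products have bounded components.

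## 6. Limit Shapes

In one variable, small copies of the Mandelbrot set near a Misiurewicz parameter converge after rescaling [EE, Mc]. We now find the corresponding limits for the components above.

Let $f$ be a product of admissible Misiurewicz polynomials. In the second part of Lemma 5, choose the exponents so that $|\lambda_c|^{\nu_c}\asymp2^n$ for every critical point of every factor. This gives hyperbolic products $f_n=f_{\pi_n}$, where $\pi_n\in\mathcal P$ tends to zero exponentially.

Fix $(i,c)$ and write $f_n=(p_n,q_n)$. Let $c_{j,n}$ be the corresponding critical cycle of $p_n$, let $m$ be its period, and put $D_{j,n}=p_n'(c_{1,n})\cdots p_n'(c_{j,n})$. All but boundedly many points of this cycle lie in linearizing neighborhoods of the cycle of $\beta_c$. Since $m=O(n)$ and $\pi_n$ is exponentially small,
$$|D_{j,n}|\asymp\kappa^j\quad(0\le j<m),\qquad\kappa^m\asymp2^n,\qquad\text{where }\kappa=|\lambda_c|^{1/s}.$$
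Set
$$\varepsilon=4^{-n},\qquad b_n=\tfrac12p_n''(c_{0,n}),\qquad\Lambda_n=D_{m-1,n},\qquad Z=b_n\Lambda_n(z-c_{0,n}).$$
Pass to a subsequence along which $b_n\Lambda_n^2\varepsilon\to\sigma_{i,c}\ne0$ for every $(i,c)$. For $u\in\Sigma$, define
$$F_{n,u}=f_{\pi_n+\varepsilon u},\qquad E_{i,c}(u)=\{\sigma_{i,c}\,\tau_{i,c}(u;w):w\in J(q)\}.$$
Let $\|u\|$ be the largest modulus of a point in any $E_{i,c}(u)$. By Proposition 1, this is a norm on $\Sigma$.

In this section, a *pseudo-orbit* of $F_{n,u}$ is a sequence in $\overline\Delta$ with error less than $\varepsilon^2$ at each step.

**Lemma 6.** *Let $(z_j,w_j)$ be a pseudo-orbit, with $u$ and $Z(z_0)$ in fixed bounded sets. Then $z_j-c_{j,n}=O(\varepsilon\kappa^j)$ for those $1\le j\le m$ at which it is defined. If it is defined up to time $m$, then $w_0$ is within $o(1)$ of $J(q)$, and*
$$Z(z_m)=Z(z_0)^2+\sigma_{i,c}\,\tau_{i,c}(u;w)+o(1)$$
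*for any $w\in J(q)$ with $w=w_0+o(1)$. The estimates are uniform.*

**Proof.** Put $t_j=(z_j-c_{j,n})/D_{j-1,n}$ and $e_j=\dot u_i(z_j,w_j)$. Since $F_{n,u}=f_n+\varepsilon(\dot u+o(1))$ on $\overline\Delta$,
$$t_1=b_n(z_0-c_{0,n})^2+\varepsilon(e_0+o(1)),\qquad t_{j+1}=t_j+O(\kappa^j|t_j|^2)+\frac{\varepsilon(e_j+o(1))}{D_{j,n}} .$$
We have $\sum_{j<m}\kappa^j\varepsilon^2=o(\varepsilon)$. So induction gives $t_j=O(\varepsilon)$, and
$$t_m=b_n(z_0-c_{0,n})^2+\varepsilon\sum_{j<m}\frac{e_j}{D_{j,n}}+o(\varepsilon).$$
The $w_j$ follow $q$ with errors $o(1)$ and remain bounded for $m\to\infty$ steps, so $w_0$ approaches $J(q)$. The terms of the sum are $O(\kappa^{-j})$, and for fixed $j$ they differ by $o(1)$ from those of $\tau_{i,c}(u;w)$. Finally, $Z(z_m)=b_n\Lambda_n^2t_m$. $\square$

Let $\mathcal C$ be the set of $u\in\Sigma$ such that, for every $(i,c)$ and every sequence $e_j\in E_{i,c}(u)$, the orbit
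$$\zeta_0=0,\qquad\zeta_{j+1}=\zeta_j^2+e_j \tag{8}$$
is bounded. Constant sequences show that $\|u\|\le2$ on $\mathcal C$, and then all $|\zeta_j|\le2$. Thus $\mathcal C$ is compact. It contains the ball $\|u\|\le1/4$. Let $\Omega$ be the component of its interior containing $0$.

Boundedness of (8) is robust on $\Omega$. For related persistence results, see [Co, AB].

**Lemma 7.** *For every compact $Y\subset\Omega$ there is $\delta>0$ with the following property. If $u\in Y$, $e_j\in E_{i,c}(u)$, $|Z_0|\le\delta$ and $|Z_{j+1}-Z_j^2-e_j|\le\delta$, then all $|Z_j|\le3$.*

**Proof.** Write $e_j=\sigma_{i,c}\tau_{i,c}(u;w^j)$ and let $u$ vary, so that the $\zeta_j$ in (8) are holomorphic on $\Omega$. For $j<l$, let $P_{j,l}$ be the composition of the maps $Z^2+e_j,\dots,Z^2+e_{l-1}$, applied in that order. Its critical values have modulus at most $2$.

For $|y|=3$, the solutions $\xi$ of $P_{j,l}(\xi)=y$ are therefore holomorphic on the universal cover of $\Omega$. They satisfy $|\xi|\le3$ and $\xi\ne\zeta_j$, and $|\xi-\zeta_j|\ge1$ at $u=0$. Harnack's inequality for $\log(6/|\xi-\zeta_j|)$ bounds $|\xi-\zeta_j|$ below on compact subsets of $\Omega$, independently of all choices. So $P_{j,l}$ maps a disc of definite radius about $\zeta_j$ into $\{|Z|<3\}$. Hence the derivatives $P_{j,l}'(\zeta_j)$ are locally uniformly bounded on $\Omega$.

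For $\|u\|\le1/8$ we have $|\zeta_j|\le1/4$, so $|P_{j,l}'(\zeta_j)|\le2^{j-l}$. The Two Constants Theorem now gives $|P_{j,l}'(\zeta_j)|\le C_1\vartheta^{l-j}$ on $Y$, for some $\vartheta<1$.

The differences $y_j=Z_j-\zeta_j$ satisfy $|y_{j+1}-2\zeta_jy_j|\le|y_j|^2+\delta$. Therefore $|y_l|\le C_2(\delta+\max_{j<l}|y_j|^2)$. For small $\delta$, induction gives $|y_l|\le2C_2\delta\le1$. $\square$

Within the ball $\|u\|<3$, let $H_n\subset S_n$ be the components of $0$ in the sets where $F_{n,u}$ is hyperbolic and stable, respectively.

**Theorem 4.** *For large $n$, the set $S_n$ lies in any given neighborhood of $\mathcal C$, and $H_n$ contains any given compact subset of $\Omega$. In particular, both converge to $\Omega$ in the sense of Carathéodory.*

**Proof.** For the first assertion, let $u_n\in S_n$ tend to $u$ along a subsequence. We show that $u\in\mathcal C$. Join $0$ to $u_n$ in $S_n$, and let $h_t$ be given by Lemma 1. By Lemma 4, $h_t=\mathrm{id}+o(1)$.

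Fix $(i,c)$. By Lemma 6, $p_n^m$ tends to $Z^2$ in the coordinate $Z$, so it has a quadratic-like restriction with a fixed critical point. The Julia set of this restriction is an invariant Jordan curve $\gamma_n\subset J(p_n)$ surrounding $Z=0$ and close to $|Z|=1$.

The maximum of $|Z\circ h_t|$ on $\gamma_n\times J(q_n)$ is continuous in $t$. It never equals $3$, since by Lemma 6 the $m$-th iterate would take a point with $|Z|=3$ to one with $|Z|\ge6-o(1)$. So it stays below $3$.

Take $w^0,\dots,w^{l-1}\in J(q)$ with $\operatorname{Jac}q(w^0)\ne0$. Let $P$ be the composition of the maps $Z^2+\sigma_{i,c}\tau_{i,c}(u;w^j)$, in order. For each factor of $q$, a disc centered on its Julia set has an iterate covering $\{|z|\le\rho\}$, and this persists under perturbation. Since $m\to\infty$, successive pullbacks give $w_n\in J(q_n)$ with $q_n^{jm}(w_n)\to w^j$ for $j<l$. Applying Lemma 6 $l$ times, we find on the loop $h_1(\gamma_n\times\{w_n\})$ that
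$$|P(Z)|\le3+o(1).$$
On the same loop,
$$\frac{\Lambda_n\operatorname{Jac}F_{n,u_n}}{2\operatorname{Jac}q(w^0)}=Z+o(1).$$
By Lemma 1, the left side traces a closed curve winding once about $0$. As $|P|\le3+o(1)$ on that curve, the Maximum Principle gives $|P(0)|\le3$. By continuity this holds without the restriction on $w^0$. Hence $u\in\mathcal C$.

For the second assertion, let $Y\subset\Omega$ be compact and connected with $0\in Y$. Let $F=F_{n,u}$ with $u\in Y$ and $n$ large. On $\overline\Delta$ we have $DF=Df_n+O(\varepsilon)$. So each critical point of $F$ there has $z_i=c_{0,n}+O(\varepsilon)$, and hence $Z=o(1)$, for some $(i,c)$. By Lemmas 6 and 7, any pseudo-orbit starting at this point has $|Z|\le3$ at all multiples of $m$. After the first step, its $i$-th coordinate stays in discs of radii $O(\varepsilon\kappa^j)$ about the $c_{j,n}$, $1\le j\le m$. These discs have total area $O(\varepsilon)$.

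Let $W$ be the union of $\mathbb P^k\setminus\overline\Delta$ and the set of points reached by such pseudo-orbits in at least one step. Then $W$ is open. By (1), it contains all critical values and satisfies $F(\overline W)\subset W$. The area bound shows that $V=\mathbb P^k\setminus\overline W$ is nonempty.

Thus $V$ is a bounded open subset of $\mathbb C^k$ with $F^{-1}(\overline V)\subset V$, and so $J(F)\subset F^{-1}(V)$. The covering $F:F^{-1}(V)\to V$ is a local isometry of the Kobayashi metrics. The relatively compact inclusion $F^{-1}(V)\subset V$ is a uniform contraction. Hence $F$ is hyperbolic, and $Y\subset H_n$. $\square$

Since $S_n$ is relatively compact in the ball $\|u\|<3$, the argument of Theorem 1 shows that $H_n$ and $S_n$ map onto the full hyperbolic and stable components of $[f_n]$. In the slice $\Sigma$, both components therefore contain the ball about $\pi_n$ of radius $(\frac14-o(1))4^{-n}$ and lie in the ball of radius $(2+o(1))4^{-n}$.
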